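# Mutation of friezes in arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baur, Faber, Gratz, Serhiyenko and Todorov expressed each entry of a mutated Conway–Coxeter frieze through entries of the original frieze. Garcia Elsener and Serhiyenko extended this from type A to type D. We prove a mutation formula in every Hom-finite 2-Calabi–Yau category, for mutation at a vertex without a loop. It reads $F'=e^{-\Delta}e^{\Delta'}F$, where the operators $\Delta,\Delta'$ depend only on the two exchanged objects. We then give a combinatorial formula in all types A, D and E. It applies to all positive integral friezes, including those that do not come from a cluster.

## 1. Results

Let $\mathcal C$ be a Hom-finite Krull–Schmidt 2-Calabi–Yau triangulated category over $\mathbb C$. Put $e(M,N)=\dim\operatorname{Ext}^1(M,N)=e(N,M)$. The *frieze* of a basic cluster-tilting object $T$ is the specialized cluster character [CC, P]
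$$F_T(M)=\chi\big(\operatorname{Gr}\operatorname{Ext}^1(T,M)\big).$$
Here $\operatorname{Gr}$ is the variety of all submodules and $\chi$ is the Euler characteristic. We have $F_T(M\oplus N)=F_T(M)F_T(N)$ and $F_T(0)=1$. The values at indecomposable objects are the *entries* of the frieze. With this convention the summands of $T$ have entry $1$; in [BFGST] those of $T[1]$ do.

The problem is to express the frieze of a mutation of $T$ through the entries of $F_T$. The best previous results are the following.

- In type A, [BFGST, Theorem 6.12] divides the frieze into four regions. In three of them the change of an entry is a quadratic expression in the old entries, and in the fourth it is zero.
- In type D, [GS] gives a formula for friezes coming from triangulations, by passing to a larger frieze of type A.

To my knowledge no formula was known in type E, for general $\mathcal C$, or for Dynkin friezes not of the form $F_T$. Theorems A–C treat these cases.

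### The general formula

Fix basic cluster-tilting objects $T=\bar T\oplus K$ and $T'=\bar T\oplus K'$, where $K,K'$ are indecomposable and $e(K,K')=1$. The last condition says that the quiver of $T$ has no loop at $K$. It holds for every mutation in the cluster category of an acyclic quiver. The non-split triangles
$$K'\xrightarrow{f'}B\xrightarrow{g}K\to K'[1],\qquad K\xrightarrow{f}B'\xrightarrow{g'}K'\to K[1]$$
are determined by $K$ and $K'$, and $B,B'\in\operatorname{add}\bar T$ by [IY]. Every construction below has a primed version, obtained by interchanging $(K,B,f,g)$ and $(K',B',f',g')$.

For an object $M$, the Calabi–Yau structure gives a perfect pairing $\langle\eta,\xi\rangle$ between morphisms $\eta:M\to K[1]$ and $\xi:K\to M[1]$. Put
$$x=\xi g:B\to M[1],\qquad y=f[1]\eta:M\to B'[1].$$
Let $\Pi(M)$ be the variety of pairs of lines $\pi=([\xi],[\eta])$ with $\langle\eta,\xi\rangle\ne0$ and $y[1]x=0$. For $\pi\in\Pi(M)$ form triangles
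$$B'\to E\to M\xrightarrow{y}B'[1],\qquad E\to N\to B\xrightarrow{\tilde x}E[1],\tag{1}$$
where $\tilde x$ is the unique lift of $x$. We shall see that $N\cong K'\oplus M_\pi$ for some object $M_\pi$. For a function $G$ on isomorphism classes of objects, define
$$(\Delta G)(M)=\int_{\Pi(M)}G(M_\pi)\,d\chi,$$
provided the integrand is constructible. This integral is a finite integer combination of values of $G$. The operator $\Delta$ and its primed version $\Delta'$ do not involve $\bar T$.

**Theorem A.** *All the functions $\Delta^p\Delta'^qF_T$ are defined, and for every object $M$,*
$$F_{T'}(M)=\sum_{p=0}^{e(K,M)}\ \sum_{q=0}^{e(K',M)}\frac{(-1)^p}{p!\,q!}\,(\Delta^p\Delta'^qF_T)(M).$$

### Thin objects

Call $M$ *thin* if $e(R,M)\le1$ for every indecomposable summand $R$ of $K\oplus K'\oplus B\oplus B'$. In type A every indecomposable object is thin.

If $R$ is indecomposable and $e(R,N)=1$, define $\lambda_RN$ and $\rho_RN$ by the non-split triangles
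$$N\to\lambda_RN\to R\to N[1],\qquad R\to\rho_RN\to N\to R[1].$$
If $e(R,N)=0$, put $\lambda_RN=\rho_RN=N$.

**Theorem B.** *Let $M$ be thin with $e(K,M)=1$. Let $R_1,\dots,R_r$ be the distinct indecomposable summands of $B$ with $e(R_i,\lambda_KM)=0$. Let $S_1,\dots,S_s$ be those of $B'$ with $e(S_j,\rho_KM)=0$. Then*
$$\lambda_{R_1}\cdots\lambda_{R_r}\rho_{S_1}\cdots\rho_{S_s}M\cong K'\oplus\partial M$$
*for a thin object $\partial M$.*

*Define $\partial'$ symmetrically, and put $F=F_T$ and $F'=F_{T'}$. For every thin $M$,*
$$F'(M)=F(M)-F(\partial M)+F(\partial'M)-F(\partial\partial'M).\tag{2}$$
*A term involving $\partial L$ is omitted if $e(K,L)=0$, and likewise for $\partial'$.*

### Dynkin types

Let $\mathcal C$ be the cluster category of a Dynkin quiver. A *positive frieze* is a function $G$ from indecomposables to $\mathbb R_{>0}$, extended multiplicatively, such that $G(\tau M)G(M)=1+G(E)$ for each Auslander–Reiten triangle $\tau M\to E\to M$. Outside type A there are positive integral friezes not of the form $F_T$; see [FP].

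**Theorem C.** *Let $F$ be any positive integral frieze of type A, D or E. Let $K,K'$ be indecomposable with $e(K,K')=1$, $F(K)=1$ and $F(K')=2$.*

1. *There is a unique positive frieze $F'$ such that $F'(K)=2$ and $F'(M)=F(M)$ whenever $e(K\oplus K',M)=0$. It is integral and $F'(K')=1$. In the situation of Theorem A, $F=F_T$ gives $F'=F_{T'}$.*
2. *The thin entries of $F'$ are given by (2).*
3. *Every other entry of $F'$ is obtained from the thin entries by the explicit integer polynomials (D) and (E1)–(E6) of Section 6.*

*The resulting formula for $F'(M)$ depends only on the positions of $K,K',M$ in the Auslander–Reiten quiver. All objects in it can be found from dimension vectors.*

The proofs use two known ideas. The fibration in Lemma 1 comes from the mutation of $F$-polynomials in [DWZ]. Euler integration over spaces of extensions comes from the multiplication formula of [CK].

## 2. A polynomial containing both friezes

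Pushforward by fibrewise Euler integration preserves constructibility and total integrals [Ma]. We use this throughout.

Let $HM$ be the contravariant functor $\operatorname{Hom}(-,M[1])$ on $\operatorname{add}(\bar T\oplus K\oplus K')$. We call such functors modules. A bar denotes restriction to $\operatorname{add}\bar T$, and we write $\bar M$ for the restriction of $HM$. Put
$$V=HM(K),\qquad \alpha=f^*:\bar M(B')\to V,\qquad\beta=g^*:V\to\bar M(B).$$
For a submodule $U\subseteq\bar M$ put
$$V_-(U)=\alpha(U(B')),\qquad V_+(U)=\beta^{-1}(U(B)).$$
Since $fg$ is a morphism in $\operatorname{add}\bar T$, we have $V_-(U)\subseteq V_+(U)$. Let $a(U)=\dim V_+(U)/V_-(U)$, and let $a'(U)$ be its primed version. Both are constructible functions of $U$. Define
$$\Phi_M(u,v)=\int_{\operatorname{Gr}\bar M}u^{a(U)}v^{a'(U)}\,d\chi\in\mathbb Z[u,v].$$
Its degree is at most $e(K,M)$ in $u$ and at most $e(K',M)$ in $v$. Up to shift, $\Phi_M(1,1)$ is the generalized frieze that Holm and Jørgensen [HJ] attach to the rigid object $\bar T$.

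**Lemma 1.** *The submodules of $\operatorname{Ext}^1(T,M)$ are the pairs $(U,W)$ with $U\in\operatorname{Gr}\bar M$ and $V_-(U)\subseteq W\subseteq V_+(U)$. Consequently*
$$F_T(M)=\Phi_M(2,1),\qquad F_{T'}(M)=\Phi_M(1,2).$$

*Proof.* Since $e(\bar T,K')=0$, every morphism from $\operatorname{add}\bar T$ to $K$ factors through $g$. Likewise every morphism from $K$ to $\operatorname{add}\bar T$ factors through $f$.

The cokernel of $\operatorname{Hom}(K,g)$ embeds in the line $\operatorname{Ext}^1(K,K')$, and $1_K$ has non-zero image. Hence $\operatorname{End}K=\mathbb C1_K+g\operatorname{Hom}(K,B)$.

It follows that $U$ and a subspace $W\subseteq V$ form a submodule exactly when $\alpha U(B')\subseteq W$ and $\beta W\subseteq U(B)$. For fixed $U$, the possible $W$ form the union of all Grassmannians of a space of dimension $a(U)$. This union has Euler characteristic $2^{a(U)}$. The statement for $T'$ is symmetric. ∎

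## 3. Proof of Theorem A

For $y:M\to S[1]$ and $m:S\to M[1]$, the pairing $\langle y,m\rangle$ is the Serre trace of $y[1]m$. Serre duality therefore gives, for $m:Z\to M[1]$,
$$y[1]m=0\iff\langle y,mh\rangle=0\ \text{ for all }h:S\to Z.\tag{3}$$
Naturality gives $\langle f[1]\eta,m\rangle=\langle\eta,mf\rangle$ for $m:B'\to M[1]$.

**Lemma 2.** *Let $R,S\in\operatorname{add}(B\oplus B')$.*

*(a) Given a triangle $S\to N\to M\xrightarrow{y}S[1]$, the module $HN$ is the largest submodule $Y\subseteq HM$ with $\langle y,Y(S)\rangle=0$. We have $V_+(\bar Y)\subseteq Y(K)$. The identification $\operatorname{Gr}\bar N=\{U\subseteq\bar Y\}$ preserves $a$ and $a'$.*

*(b) Given a triangle $M\to N\to R\xrightarrow{x}M[1]$, we have $HN=HM/X$, where $X$ is generated by $x\in HM(R)$. We have $X(K)\subseteq V_-(\bar X)$. The identification $\operatorname{Gr}\bar N=\{U\supseteq\bar X\}$ preserves $a$ and $a'$.*

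*Proof.* We have $HR=HS=0$. The descriptions of $HN$ follow from the long exact sequences and (3).

(a) Let $U\subseteq\bar Y$ and $m\in V_+(U)$. Any $h:S\to K$ factors through $g$, so $mh\in U(S)\subseteq Y(S)$. By (3), $m\in Y(K)$. Thus $V_+(U)\subseteq Y(K)$, and both spaces $V_\pm(U)$ are the same for $N$ as for $M$.

(b) Let $U\supseteq\bar X$. Any $h:K\to R$ factors through $f$, so $xh\in V_-(U)$. Thus $X(K)\subseteq V_-(U)$, and passing to $N$ replaces $V_\pm(U)$ by $V_\pm(U)/X(K)$.

The same arguments apply at $K'$. ∎

Now take $\xi,\eta$ with $\langle\eta,\xi\rangle\ne0$, and put $\pi=([\xi],[\eta])$. Let $X,Y\subseteq HM$ be the submodules attached by Lemma 2 to $x=\xi g$ and $y=f[1]\eta$.

The inclusion $\bar X\subseteq U$ means $\beta\xi\in U(B)$. The inclusion $U\subseteq\bar Y$ means $\langle\eta,\alpha U(B')\rangle=0$. Hence
$$I_\pi:=\{U:\bar X\subseteq U\subseteq\bar Y\}=\{U:\ \xi\in V_+(U),\ \langle\eta,V_-(U)\rangle=0\}.\tag{4}$$
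The conditions $\pi\in\Pi(M)$, $x\in Y(B)$, $X\subseteq Y$ and $I_\pi\neq\emptyset$ are equivalent.

For $\pi\in\Pi(M)$, call $N$ a *realization* of $\pi$ if it is obtained from $M$ by finitely many steps as in Lemma 2, and these steps identify $HN$ with $Y/X$. The object $N$ in (1) is a realization.

**Lemma 3.** *Every realization $N$ of $\pi$ has the form $K'\oplus L$, and*
$$u\,\Phi_L(u,v)=\int_{I_\pi}u^{a(U)}v^{a'(U)}\,d\chi .$$

*Proof.* By (4) and Lemma 2,
$$\xi\in V_+(\bar Y)\subseteq Y(K),\qquad X(K)\subseteq V_-(\bar Y)\subseteq\ker\eta .$$
So $\xi$ defines a vector in $HN(K)=Y(K)/X(K)$, and $\eta$ defines a functional on this space that is non-zero on $\xi$.

In $HN$ the vector $\xi$ is killed by $\beta$, and $\eta$ vanishes on the image of $\alpha$. By Lemma 1, $\operatorname{Ext}^1(T,N)$ is the direct sum of the submodules $(0,\mathbb C\xi)$ and $(\bar N,\ker\eta)$. The first is the simple module $\operatorname{Ext}^1(T,K')$.

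The functor $\operatorname{Ext}^1(T,-)$ induces an equivalence $\mathcal C/[\operatorname{add}T]\simeq\operatorname{mod}\operatorname{End}T$ [KR]. By Krull–Schmidt, $N\cong K'\oplus L$.

The module $HK'$ is one-dimensional and concentrated at $K$. Hence $\Phi_N=u\Phi_L$. By Lemma 2, $\Phi_N$ is the stated integral. ∎

**Proposition 4.** *The function $\pi\mapsto\Phi_{M_\pi}$ is constructible, and*
$$\int_{\Pi(M)}\Phi_{M_\pi}\,d\chi=\frac{\partial\Phi_M}{\partial u}.$$

*Proof.* Integrate $u^{a(U)}v^{a'(U)}$ over the closed subvariety $\{(\pi,U):U\in I_\pi\}$ of $\Pi(M)\times\operatorname{Gr}\bar M$. By Lemma 3, the pushforward to $\Pi(M)$ is $u\Phi_{M_\pi}$. This proves constructibility.

By (4) and the sentence after it, the fibre over $U$ consists of all $([\xi],[\eta])$ with
$$\xi\in V_+(U),\qquad\eta\in V_-(U)^\perp,\qquad\langle\eta,\xi\rangle\ne0 .$$
It maps onto $\mathbb PV_+(U)\setminus\mathbb PV_-(U)$, and the fibres of this map are affine spaces. So its Euler characteristic is $a(U)$. Therefore
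$$u\int_{\Pi(M)}\Phi_{M_\pi}\,d\chi=\int_{\operatorname{Gr}\bar M}a(U)\,u^{a(U)}v^{a'(U)}\,d\chi=u\,\frac{\partial\Phi_M}{\partial u}.\qquad∎$$

*Proof of Theorem A.* Start from $F_T(M)=\Phi_M(2,1)$ and apply Proposition 4 and its primed version repeatedly. By induction, $\Delta^p\Delta'^qF_T$ is defined and
$$(\Delta^p\Delta'^qF_T)(M)=\frac{\partial^{p+q}\Phi_M}{\partial u^p\,\partial v^q}(2,1).$$
The theorem is Taylor's formula for $F_{T'}(M)=\Phi_M(1,2)$ around the point $(2,1)$. ∎

**Example.** In type $D_4$, let $M$ be the representation given by three distinct lines in a plane $V$. Let $T$ be the sum of the shifted indecomposable projectives, with $K$ at the central vertex.

Here $\Pi(M)$ is the variety of decompositions $V=\mathbb C\xi\oplus\ker\eta$. We have $F_T(M_\pi)=3$ if $\ker\eta$ is one of the three lines, and $F_T(M_\pi)=2$ otherwise. These strata have Euler characteristics $3$ and $-1$, so $\Delta F_T(M)=7$. This agrees with $\Phi_M=u^2+3u+3+v$. Theorem A gives $F_{T'}(M)=14-7+\tfrac22+1=9$.

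## 4. Proof of Theorem B

Let $M$ be thin with $e(K,M)=1$, and choose non-zero $\xi$ and $\eta$. For $h:B'\to B$, the endomorphism $ghf$ of $K$ factors through $\operatorname{add}\bar T$, so it is nilpotent. It therefore acts as zero on the line $V$. Thus $\langle y,xh\rangle=\langle\eta,\xi ghf\rangle=0$, and (3) gives $y[1]x=0$. So $\Pi(M)$ is a single point $\pi$.

Let $Z\in\operatorname{add}\bar T$. Morphisms $Z\to K$ factor through $g$, so $X(Z)=\xi\operatorname{Hom}(Z,K)$. Morphisms $K\to Z$ factor through $f$, so (3) gives $Y(Z)=\{m:\eta[1]m=0\}$. The triangles defining $\lambda_KM$ and $\rho_KM$ now give
$$e(Z,\lambda_KM)=\dim HM(Z)/X(Z),\qquad e(Z,\rho_KM)=\dim Y(Z).$$

The module $X$ is generated by the components of $x$ at the indecomposable summands $R$ of $B$. By thinness, each non-zero component spans $HM(R)$. Hence $X$ is generated by $HM(R_1),\dots,HM(R_r)$. Dually, $Y$ is the largest submodule vanishing at $S_1,\dots,S_s$.

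Let $N$ be thin. By Lemma 2, $\rho_{S_j}$ replaces $HN$ by its largest submodule vanishing at $S_j$. Similarly, $\lambda_{R_i}$ divides $HN$ by the submodule generated by $HN(R_i)$. Both operations preserve thinness.

Since $X\subseteq Y$, the object $\lambda_{R_1}\cdots\lambda_{R_r}\rho_{S_1}\cdots\rho_{S_s}M$ is a realization of $\pi$. By Lemma 3 it has the form $K'\oplus\partial M$, and $\partial M$ is thin.

Since $\dim V=1$, we have $I_\pi=\{U:a(U)=1\}$. Lemma 3 gives
$$\Phi_{\partial M}=\frac{\partial\Phi_M}{\partial u}.\tag{5}$$
If $e(K,M)=0$, the right side is zero. The primed statement is symmetric. For thin $M$, the polynomial $\Phi_M$ has degree at most one in each variable, so Taylor's formula is (2). ∎

**Example: type A.** Here $K,K'$ are the diagonals of a quadrilateral in a polygon, and the summands of $B\oplus B'$ are its interior sides. Suppose a vertex $i$ of the polygon is cut off by the side $pp'$, where $p$ is an end of $K$ and $p'$ an end of $K'$. Put $w_i=F(ip)$ and $w_i'=F(ip')$, giving boundary edges the value $1$. At the four corners put $w_i=w_i'=1$.

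The operations $\lambda_{R_i},\rho_{S_j}$ resolve crossings with sides. Only one choice of resolutions produces the summand $K'$. So (2) becomes
$$F'(ij)=F(ij)-e(K,ij)\,w_iw_j+e(K',ij)\,w'_iw'_j .$$
Let $s_i$ and $t_i$ be the entries of the diagonals from $i$ to the corners opposite $p$ and $p'$. The Ptolemy relation gives $w_i=t_i-s_i$ and $w_i'=2s_i-t_i$. Substituting yields the three quadratic expressions of [BFGST, Theorem 6.12].

## 5. Arbitrary friezes of Dynkin type

From now on $\mathcal C$ is a Dynkin cluster category. We use the following standard facts.

**(i)** Two indecomposables $L,L'$ with $e(L,L')=1$ are the two complements of an almost complete cluster-tilting object [BMRRT, Theorem 7.5]. In particular, the middle terms $E,E'$ of the two non-split triangles between them are rigid.

**(ii)** For a triangle $T^1\to T^0\to M\to T^1[1]$ with $T^0,T^1\in\operatorname{add}T$, put $\operatorname{ind}M=[T^0]-[T^1]$. There is a homomorphism $\theta:K_0(\operatorname{mod}\operatorname{End}T)\to K_0(\operatorname{add}T)$ such that
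$$\operatorname{ind}L-\operatorname{ind}N+\operatorname{ind}M=\theta[\operatorname{im}\operatorname{Hom}(T,h)]$$
for every triangle $L\to N\to M\xrightarrow{h}L[1]$ [P, J]. It sends the simple module at $T_i$ to $[B_i']-[B_i]$, where $B_i\to T_i$ and $T_i\to B_i'$ occur in the exchange triangles of $T_i$.

**(iii)** The Laurent polynomial
$$\operatorname{CC}_T(M)=\int_{\tilde U\in\operatorname{Gr}\operatorname{Ext}^1(T,M)}z^{\operatorname{ind}M-\theta[\tilde U]}\,d\chi$$
is multiplicative in $M$. For indecomposable $M$ it is the cluster variable of $M$, written in the cluster $z$ of $T$ [CK, P].

A positive frieze is determined by its values on a slice, and exchange relations are subtraction-free. So, for any $T$, the positive friezes are exactly the evaluations of $\operatorname{CC}_T$ at positive points. In particular they satisfy the exchange relation
$$G(L)G(L')=G(E)+G(E')\tag{6}$$
in the situation of (i).

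### Existence of $F'$ and the thin entries

Let $F,K,K'$ be as in Theorem C, and choose $\bar T$ by (i). By (6), $F(B)+F(B')=2$. Hence $F=1$ on all summands of $B\oplus B'$.

Let $G^s$ be the positive frieze with $G^s(K)=s$ that agrees with $F$ on the summands of $\bar T$. Then $G^1=F$. Define $F'=G^2$. By (6), $F'(K')=1$.

For a submodule $\tilde U=(U,W)$, let $\omega_M(U)$ be the value of $z^{\operatorname{ind}M-\theta[\tilde U]}$ at $z_i=F(T_i)$. It is independent of $W$, because $\theta$ sends the simple module at $K$ to $[B']-[B]$. Put
$$\Phi^\omega_M(u,v)=\int_{\operatorname{Gr}\bar M}\omega_M(U)\,u^{a(U)}v^{a'(U)}\,d\chi .$$

**Lemma 5.** *We have $F(M)=\Phi^\omega_M(2,1)$ and $F'(M)=\Phi_M^\omega(1,2)$.*

*Proof.* The multiplicity of $K$ in $B_i$ equals that of $T_i$ in $B'$, since both count irreducible maps $K\to T_i$ in $\operatorname{add}T$. The same holds for $B_i'$ and $B$. So, up to a constant depending on $M$, the exponent of $z_K$ in the monomial of $(U,W)$ is $\dim U(B')-\dim U(B)$.

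The sequence $V\xrightarrow{\beta}\bar M(B)\xrightarrow{\alpha'}V'$ is exact. Therefore
$$\dim V_+(U)+\dim V'_-(U)=\dim\ker\beta+\dim U(B).$$
Subtract this from its primed version. It follows that the exponent of $z_K$ is $a'(U)-a(U)+c_M$, with $c_M$ independent of $U$ and of $F$. By Lemma 1,
$$G^s(M)=s^{c_M}\,\Phi_M^\omega(2/s,s).$$

To find $c_M$, take $F=F_T$ and $s=2$. Then $\omega=1$ and $G^2=F_{T'}$, so Lemma 1 gives $F_{T'}(M)=2^{c_M}F_{T'}(M)$. Since $F_{T'}(M)>0$, we get $c_M=0$. ∎

If $e(K\oplus K',M)=0$, then $\Phi_M^\omega$ is constant, so $F'(M)=F(M)$. Uniqueness of $F'$ holds because its values on the summands of $T$ are prescribed.

Next, the identifications in Lemma 2 preserve $\omega$. In case (a), fact (ii) gives $\operatorname{ind}N=\operatorname{ind}M+[S]$. In case (b) it gives
$$\operatorname{ind}N=\operatorname{ind}M+[R]-\theta[X|_T],$$
while the class of a submodule decreases by $[X|_T]$. So the monomials change by the factor $z^{[S]}$ or $z^{[R]}$, and both have value $1$.

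Removing a summand $K'$ also preserves $\omega$, since $\operatorname{ind}K'=[B']-[K]$. Hence Lemma 3 and (5) hold with the weights $\omega$ inserted. By Lemma 5, formula (2) holds for $F$ and $F'$. In particular, the thin entries of $F'$ are integers.

### Locating the objects

Each operation $\lambda$ or $\rho$ changes at most one indecomposable summand. So it suffices to find the middle term of a non-split triangle $L\to E\to R\to L[1]$ with $L,R$ indecomposable and $e(L,R)=1$.

**Lemma 6.** *Let $P_i$ be an indecomposable projective representation and $R$ an indecomposable non-projective representation. Then $e(P_i,R)=\dim(\tau R)_i$. If this number is $1$, the middle term of the non-split triangle $P_i\to E\to R\to P_i[1]$ is the unique rigid representation of dimension vector $\underline\dim P_i+\underline\dim R$.*

*Proof.* Since $P_i$ is projective, $\operatorname{Ext}^1(R,P_i)$ is the same in $\mathcal C$ as in the module category [BMRRT]. The Auslander–Reiten formula gives the first claim. The middle term is rigid by (i), and a rigid representation is determined by its dimension vector. ∎

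For general $L$, choose the slice in which $L$ is a simple projective. Then either $R=L[1]$ and $E=0$, or Lemma 6 applies.

It remains to prove part 3 of Theorem C. This also proves that $F'$ is integral.

## 6. The entries that are not thin

Let $\mathcal N$ be the set of indecomposable summands of $K\oplus K'\oplus B\oplus B'$. We have
$$e(R,S)\le1\qquad\text{for all }R,S\in\mathcal N.\tag{7}$$
Label Dynkin diagrams as in Bourbaki, and call the $\tau$-orbit of $P_i$ *row $i$*. For a representation $R$ we have $e(P_i[1],R)=\dim R_i$. So row $i$ consists of thin objects whenever the highest root has coefficient $1$ at $i$. This covers:

- all rows in type A;
- rows $1,n-1,n$ of $D_n$;
- rows $1,6$ of $E_6$, and row $7$ of $E_7$.

### Type D

We use the punctured polygon model [S], in which $e$ is the crossing number. The objects of rows $n-1$ and $n$ are the tagged radii $M_i^\pm$, and they are thin. The other objects are the arcs $M_{ij}$, where $M_{ij}$ cuts off the open boundary interval $(i,j)$.

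The exchange relation in a punctured digon (see [FP]) reads
$$F'(M_{ij})=F'(M_i^+)\,F'(M_j^-)-F'(M_{ji}),\tag{D}$$
where boundary edges have value $1$.

We claim that if $M_{ij}$ is not thin, then $M_{ji}$ is thin or a boundary edge. Two arcs cross at most twice, and they cross twice exactly when their open intervals cover the boundary circle. Suppose neither $M_{ij}$ nor $M_{ji}$ is thin. Then $\mathcal N$ contains two arcs whose intervals contain $[j,i]$ and $[i,j]$ respectively. These two arcs cross twice, contradicting (7). Thus (D) expresses every non-thin entry through thin entries.

### Type E

The diagram $E_n$ is the path $1,3,4,\dots,n$ with $2$ attached to $4$. Orient all edges towards $n$. Write
$$P_i=(i,\operatorname{dist}(i,n)),\qquad\tau^{-1}(i,t)=(i,t+2).$$
In $\mathcal C$ we have $[1]=\tau$. The coordinate $t$ has period $20$ in $E_7$ and period $32$ in $E_8$.

On dimension vectors of non-injective indecomposables, $\tau^{-1}$ acts by
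$$d\mapsto(d_3-d_1,\ d_4-d_2,\ d_4-d_1,\ d_5+c,\ \dots,\ d_n+c,\ c),\qquad c=d_4-d_1-d_2 .$$
This gives the following dimension vectors for $(n,0),(n,2),(n,4),\dots$

- $E_6$: 000001, 000010, 000100, 011111, 101110, 010100, …
- $E_7$: 0000001, 0000010, 0000100, 0001000, 0111111, 1011110, 0101100, 0011000, 1111111.
- $E_8$: 00000001, 00000010, 00000100, 00001000, 00010000, 01111111, 10111110, 01011100, 00111000, 11121111, 01111110, 10111100, 01011000, 00110000, 11111111.

In all three types,
$$(1,n-2)=101\ldots1,\qquad(2,n-3)=0101\ldots1,\qquad(1,n)=0101\ldots10 .$$
In $E_8$ we also need
$$(1,12)=11122111,\qquad(1,14)=01121110,\qquad(7,9)=01121111 .$$

For a positive frieze $G$, write $G_i(t)$ for its entry at $(i,t)$. Write $[c_1,\dots,c_m]$ for the tridiagonal determinant with diagonal $c_1,\dots,c_m$ and ones on the two adjacent diagonals.

**Lemma 7.** *Every positive frieze of type $E_n$ satisfies*
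$$G_{n-r}(t)=[G_n(t-r),G_n(t-r+2),\dots,G_n(t+r)]\qquad(1\le r\le n-4),\tag{E1}$$
$$G_3(t)=G_1(t-1)G_1(t+1)-1,\tag{E2}$$
$$G_2(t)=G_n(t-n+3)\,G_1(t+3)-G_n(t+n+1).\tag{E3}$$
*In type $E_7$,*
$$G_1(t)=G_7(t-5)\,G_7(t+5)-G_1(t+10).\tag{E4}$$
*In type $E_8$, with $q_t=G_8(t)$,*
$$G_1(t)=q_{t-6}q_{t+6}-q_{t+16},\tag{E5}$$
$$q_t=q_{t-10}q_{t+10}+q_{t-4}q_{t-6}+q_{t+4}q_{t+6}-q_{t-4}q_{t+4}q_{t+16}-1.\tag{E6}$$

No novelty is claimed for these identities. For instance, (E5) is the 2-frieze rule of [MOT] in other coordinates. What matters here is that they reduce every entry to thin entries.

*Proof.* Identity (E2) is the frieze rule in row $1$. In rows $n,\dots,5$ the frieze rule is the usual diamond rule. Tridiagonal determinants satisfy the same rule by the Desnanot–Jacobi identity, so (E1) follows by induction on $r$.

Lemma 6 and the dimension vectors above give the following non-split triangles. In each, the end terms have $e=1$. The last three are in $E_8$.

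1. $(n,0)\to(1,n-2)\to(n,2n-4)$
2. $(n,0)\to(2,n-3)\to(1,n)$
3. $(8,0)\to(8,10)\to(8,20)$
4. $(8,0)\to(7,9)\to(1,14)$
5. $(1,6)\to(1,12)\to(8,24)$

We may translate these triangles by any even integer. We apply (6) four times.

Rotating triangle 1 and translating by $2$ gives $(1,n)\to(n,2n-2)\to(n,0)$. It is non-split because its middle term is indecomposable. Together with triangle 2 it gives (E3).

In $E_7$, triangle 1 and its translate by $10$ give (E4).

In $E_8$, triangle 1 and the translate of triangle 3 by $12$ give (E5).

Finally, triangle 4 and the translate of triangle 5 by $8$ give $q_0G_1(14)=G_7(9)+G_1(20)$. Substituting (E1) and (E5) yields
$$q_0(q_8q_{20}-q_{30})=q_8q_{10}-1+q_{14}q_{26}-q_{36}.$$
Indices are taken modulo $32$, so this is (E6) at $t=4$. ∎

**Lemma 8.** *In row $1$ of $E_7$, and in row $8$ of $E_8$, any two distinct non-thin objects differ by $\tau^{\pm1}$.*

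*Proof.* Let $i$ be the row in question. The highest root has coefficient $2$ at $i$, and every other positive root has coefficient at most $1$ there. Let $Z$ be the indecomposable representation of the highest root. Then $\tau^jP_i[1]$ is non-thin exactly when $\tau^jZ\in\mathcal N$.

By the mesh relations in the derived category, the class of $(4,t)$ is the sum of the classes of $(n,t')$ for $t'=t-n+4,\,t-n+6,\dots,t+n-4$. The lists above, continued by their negatives, therefore show that
$$Z=(4,13)=2234321\ \text{ in }E_7,\qquad Z=(4,14)=23465432\ \text{ in }E_8 .$$
So $Z$ lies in row $4$, and $e(Z,\tau^{-j}Z)$ is the fourth coordinate of $\tau^{-(j-1)}P_4$. The same sums give these values:

- $E_7$, for $j=1,\dots,9$: $\ 1,2,3,4,4,4,3,2,1$.
- $E_8$, for $j=1,\dots,15$: $\ 1,2,3,4,5,6,6,6,6,6,5,4,3,2,1$.

The rows have $10$ and $16$ objects respectively. By (7), two distinct objects of row $4$ that lie in $\mathcal N$ must differ by $\tau^{\pm1}$. ∎

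*End of the proof of Theorem C.* Apply Lemma 7 to $G=F'$. We first obtain rows $1$ and $n$.

- In $E_6$, both rows are thin.
- In $E_7$, row $7$ is thin. If $(1,t)$ is not thin, Lemma 8 shows that all entries on the right of (E4) are thin.
- In $E_8$, if $(8,t)$ is not thin, Lemma 8 shows that all entries on the right of (E6) are thin. Row $1$ is then given by (E5).

The remaining rows are given by (E1)–(E3). ∎

**Example in type $E_6$.** Keep the orientation above. Take $K=P_4[1]$ and $K'=000100$, so that $B=P_5[1]$ and $B'=P_2[1]\oplus P_3[1]$. Theorem B gives the following objects, where the zero object has value $1$.

| $M$ | $\partial M$ | $\partial'M$ |
|---|---|---|
| 011111 | $P_1[1]$ | $0$ |
| 101110 | $P_6[1]$ | omitted |
| 010100 | $0$ | omitted |

The highest root $122321$ sits at $(4,8)$ and is not thin. By (E1), every positive integral frieze with $F(K)=1$ and $F(K')=2$ satisfies
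$$F'(122321)=\big[\,F(011111)-F(P_1[1])+1,\ \ F(101110)-F(P_6[1]),\ \ F(010100)-1\,\big].$$
For $T=\bigoplus_iP_i[1]$, the entry $[7,5,3]=95$ becomes $[7,4,2]=47$.
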